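\documentclass[10pt,amsmath,amssymb,pra,onecolumn]{revtex4}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Trade-off between Measurability of Work and Coherence
in Quantum Heat Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum heat engine cannot both evolve unitarily and display precisely the
work that it delivers. Hayashi and Tajima expressed this conflict as an
inequality. This paper determines the optimal trade-off over all
energy-conserving engines, for any finite-dimensional internal system. For each
distribution of the error in the reading of work, we give an exact formula for
the best entanglement fidelity with a target unitary. For a broad error
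distribution, the least infidelity is its Fisher information times a constant,
which we identify. For a given input state, the constant is proportional to the
variance of the work operator minus one quarter of its quantum Fisher
information. Hence the shift-invariant model is in general not optimal, although
it is asymptotically optimal among unital engines and in the worst case. We then
derive the sharp trade-off with the entropy of the error. As a by-product, we
obtain the leading constant of the energy needed to implement a unitary gate in
any dimension.
\end{abstract}
\maketitle

\section{Introduction}

In statistical mechanics, work extraction is usually modeled by a unitary
evolution of the internal system, driven by a classical agent \cite{Lenard}. In
quantum information theory, the work storage is part of the model, and only the
joint, energy-conserving evolution is unitary \cite{HO,SSP}. \r{A}berg
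\cite{Aberg} showed that the second description approximates the first when the
storage is a ladder prepared in a broad superposition.

Hayashi and Tajima \cite{HT} required in addition that the extracted work be read
from the storage. Let $Z$ be the energy lost by the internal system, $S_e$ the
entropy exchange of its evolution, and $\Delta I=S(P_Z)-I(Z;E)$ the information on
$Z$ that is missing from the storage $E$. They proved
\begin{align}
S_e+\Delta I\ge S(P_Z), \label{HT}
\end{align}
together with a version for the entanglement fidelity. They also showed that a
flat superposition of $2m+1$ levels in the shift-invariant model gives
$S_e=O(m^{-1}\log m)$. These results leave open how much coherence can be kept
when the accuracy of the reading is prescribed, and which engine keeps it.

Later work approached this question through the cost of a unitary gate under a
conservation law. Tajima, Shiraishi and Saito \cite{TSS} found the sharp cost in
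energy fluctuation for the worst-case input, and a lower bound for a fixed input.
Chiribella, Yang and Renner \cite{CYR} bounded the cost in mean energy from both
sides, with a gap of a factor of at least $4\pi$. Castellano \emph{et al.} found
the optimal states of an oscillator that drives a qubit \cite{CasA}, and lower
bounds on an entropic cost \cite{CasB}.

In the present article, we optimize over all storages and all energy-conserving
interactions. There are three results. First, we give the optimal fidelity for
every distribution $\mu$ of the reading error (Theorem \ref{T1}). This formula
involves no limit and holds for any size of the internal system.

Second, we evaluate the optimum for broad $\mu$ (Theorem \ref{T2}). For a
full-rank input $\rho$, the least infidelity behaves as
\begin{align}
\epsilon\simeq\frac{J(\mu)}{4}
\Big[\Var_\rho(\Omega)-\frac14{\cal F}_\rho(\Omega)\Big].
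\end{align}
Here $J$ is the Fisher information for translations, $\Omega$ is the work
operator, and ${\cal F}_\rho$ is the quantum Fisher information. Thus the quantum
part of the work fluctuation costs nothing at leading order. We also find the
constants for unital engines and for the worst-case input. As consequences, the
rate $m^{-1}\log m$ of \cite{HT} is replaced by the optimal rate $m^{-2}\log m$
with its constant, and the gap in \cite{CYR} is closed.

Third, we determine the least entropy of the error up to $o(1)$ (Theorem
\ref{T3}). It grows as $\frac r2\log\frac1\epsilon$, where $r$ is the number of
rationally independent transition frequencies.

The rest of the paper proceeds as follows. Section \ref{s2} fixes the model.
Sections \ref{s3}, \ref{s4} and \ref{s5} present the three results in turn.
Section \ref{s6} compares them with earlier work. The longer proofs are in the
Appendix. All logarithms are natural.

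\section{Work extraction with an imperfect reading}\label{s2}

The internal system $I$, which includes the heat baths, has dimension $d<\infty$
and Hamiltonian $H=\sum_h hP_h$ with smallest eigenvalue $0$. We fix a target
unitary $V$ on $I$ and write $X':=V^\dagger XV$ for an operator $X$ on $I$. The
work operator is $\Omega:=H-H'$. We assume $\Omega\ne0$.

\begin{definition}[Engine]
An engine consists of a separable storage $E$ with Hamiltonian $H_E=\sum_e eQ_e$,
a state $\rho_E$, and a unitary $U$ on $IE$ that commutes with the spectral
projections of $H+H_E$. The eigenvalues $e$ and their degeneracies are arbitrary.
The engine acts on $I$ as $\Lambda(\rho):=\Tr_EU(\rho\otimes\rho_E)U^\dagger$. Its
error law is $\mu(e):=\Tr\rho_EQ_e$. It is called unital when $\Lambda(1)=1$.
\end{definition}

This is the energy-conserving fully quantum work extraction of
\cite[Sec.~III]{HT}. The reading $W$ is the measured final energy of the storage
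minus a fixed offset $e_0$. Suppose that $I$ starts with energy $h$ and is found
with energy $k$, so that $Z=h-k$. Both before and after $U$, the total energy is
distributed as $h+e$ with $e\sim\mu$. Hence the error $W-Z$ is distributed as
$e-e_0$, whatever $U$ is. This is the level-2 conservation law of \cite{HT}, and it
explains the name of $\mu$.

\begin{definition}[Coherence]
Let $|\Phi\rangle$ purify $\rho=\sum_ip_i|i\rangle\langle i|$. The entanglement
fidelity, the infidelity and the entropy exchange are
\begin{align}
F(\Lambda,\rho)^2:=\langle\Phi|V^\dagger\Lambda(|\Phi\rangle\langle\Phi|)V|\Phi\rangle,
\qquad \epsilon:=1-F^2,\qquad S_e:=S(\Lambda(|\Phi\rangle\langle\Phi|)).
\end{align}
\end{definition}

In the proofs we take $\rho_E=|\psi\rangle\langle\psi|$ pure. This loses nothing,
because a purifying system with zero Hamiltonian changes neither $\Lambda$ nor
$\mu$. We define an isometry $T$ from $I$ to $IE$, a vector $|\phi\rangle$ of $E$,
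and a remainder $B$ by
\begin{align}
T:=V^\dagger U(1\otimes|\psi\rangle),\qquad
|\phi\rangle:=\sum_ip_i\langle i|T|i\rangle,\qquad B:=T-1\otimes|\phi\rangle .
\end{align}
Since $|\phi\rangle=\langle\Phi|T|\Phi\rangle$, we have
\begin{align}
F=\|\phi\|,\qquad \sum_ip_i\langle i|B|i\rangle=0,\qquad
\epsilon=\Tr\rho B^\dagger B. \label{basic}
\end{align}
For every bounded function $u$, energy conservation gives
\begin{align}
T^\dagger u(H'+H_E)T=\sum_e\mu(e)\,u(H+e). \label{cons}
\end{align}

\section{Exact trade-off between error and coherence}\label{s3}

Let $F^*(\mu,\rho)$ be the supremum of $F(\Lambda,\rho)$ over all engines with
error law $\mu$.

\begin{theorem}\label{T1}
For every state $\rho$ and every discrete distribution $\mu$ on $\mathbb R$,
\begin{align}
F^*(\mu,\rho)=\sup_\nu\sum_t
\Big\|\sqrt{\mu(t-H)}\;\rho\;\sqrt{\nu(t-H')}\Big\|_1, \label{exact}
\end{align}
where $\nu$ ranges over the discrete distributions on $\mathbb R$, and $t$ over
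the countably many values that contribute. The supremum of the worst-case fidelity
$\min_\rho F(\Lambda,\rho)$ over these engines is $\min_\rho F^*(\mu,\rho)$.
\end{theorem}

\begin{proof}
Write $|\psi\rangle=\sum_e\sqrt{\mu(e)}|\psi_e\rangle$, and let
$|\chi\rangle=\sum_e\sqrt{\nu(e)}|\chi_e\rangle$ be any unit vector of $E$. Here
$|\psi_e\rangle$ and $|\chi_e\rangle$ lie in the range of $Q_e$ and are unit
vectors, or zero when their weight vanishes. Define the contractions
\begin{align}
\Xi_t:=\sum_hP_h\otimes|\psi_{t-h}\rangle,\qquad
\tilde\Xi_t:=\sum_hP_h\otimes|\chi_{t-h}\rangle .
\end{align}
The component of $1\otimes|\psi\rangle$ with total energy $t$ is
$\Xi_t\sqrt{\mu(t-H)}$, and similarly for $|\chi\rangle$. Since $U$ conserves $t$,
\begin{align}
\langle\chi|\phi\rangle=\sum_t\Tr\Big[X_t\sqrt{\mu(t-H)}\,\rho\,
V^\dagger\sqrt{\nu(t-H)}\Big],\qquad X_t:=\tilde\Xi_t^\dagger U\Xi_t .
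\label{sector}
\end{align}
We have $\|X_t\|\le1$ and $V^\dagger\sqrt{\nu(t-H)}=\sqrt{\nu(t-H')}V^\dagger$. So
the modulus of each term is at most the trace norm in \eqref{exact}. Maximizing
over $\chi$ gives the inequality $\le$.

Conversely, fix $\nu$. Let ${\cal G}$ be a countable subgroup of $\mathbb R$ that
contains the spectrum of $H$ and the supports of $\mu$ and $\nu$. Take the storage
$\ell^2({\cal G})$ with $H_E|e\rangle=e|e\rangle$, and put
$|\psi_e\rangle=|\chi_e\rangle=|e\rangle$ for all $e\in{\cal G}$. Then $\Xi_t$ is
an isometry onto the eigenspace of total energy $t$. For any unitaries $X_t$ on $I$,
\begin{align}
U=\sum_{t\in{\cal G}}\Xi_tX_t\Xi_t^\dagger \label{Ublock}
\end{align}
is energy conserving and satisfies \eqref{sector}. The polar decomposition gives
unitaries $X_t$ that attain all the trace norms.

Finally, the direct sum of two engines, started in a mixture of their states,
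realizes the corresponding mixture of their channels. So the channels with error
law $\mu$ form a convex set. The function $F^2=\|\phi\|^2$ is affine in $\Lambda$
and convex in $\rho$. The last claim follows from the minimax theorem.
\end{proof}

Each term of \eqref{exact} is the root fidelity between
$\sqrt\rho\,\mu(t-H)\sqrt\rho$ and $\sqrt\rho\,\nu(t-H')\sqrt\rho$, so it is
concave in $\nu$. When $\mu$ has finite support, \eqref{exact} is therefore a
finite-dimensional concave program. The formula is a duality of the type introduced
by B\'eny and Oreshkov \cite{BO} and extended to symmetry constraints in
\cite{BZP}. Sector-by-sector optimization of energy-preserving operations appears
in \cite{CY}.

The shift-invariant model of \cite{Aberg,HT} is the choice $X_t=V$ in
\eqref{Ublock}. If $\rho$, $H$ and $H'$ commute with each other, the trace norms
are traces, and this model is exactly optimal. The Schwarz inequality then gives
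\begin{align}
F^*(\mu,\rho)^2=\sum_e\Big(\sum_zP_Z(z)\sqrt{\mu(e-z)}\Big)^2 .
\end{align}
We show next that the noncommuting case is different.

\section{Trade-off with the size of the error}\label{s4}

\subsection{Three criteria}

We fix $\rho>0$, for example a product of Gibbs states. We write
$\bar X:=X-\Tr\rho X$ and take matrix elements in the eigenbasis of $\rho$. We
treat three criteria together, each with its own constant $c>0$.
\begin{description}
\item[(I)] All engines are allowed, and $\epsilon$ is the infidelity for $\rho$.
We put $\theta_{ij}:=2p_ip_j/(p_i+p_j)$ and
\begin{align}
c:=\sum_{i,j}\theta_{ij}|\bar\Omega_{ij}|^2
=\Var_\rho(\Omega)-\tfrac14{\cal F}_\rho(\Omega),\qquad
{\cal F}_\rho(\Omega):=2\sum_{i,j}\frac{(p_i-p_j)^2}{p_i+p_j}|\Omega_{ij}|^2 .
\end{align}
\item[(II)] Only unital engines are allowed, and $\epsilon$ is the infidelity for
$\rho$. We put $\theta_{ij}:=(p_i+p_j)/2$ and
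$c:=\sum_{i,j}\theta_{ij}|\bar\Omega_{ij}|^2=\Var_\rho(\Omega)$.
\item[(III)] All engines are allowed, and $\epsilon$ is the largest infidelity over
all input states. We put $c:=\Delta^2/4$, where
$\Delta:=\lambda_{\max}(\Omega)-\lambda_{\min}(\Omega)$.
\end{description}
Class (II) contains the standard work extractions of \cite[Sec.~IV]{HT}. If $\rho$
commutes with $H$, then $\Var_\rho(\Omega)$ is the variance of $Z$ under the target
evolution. The constant in (I) is the classical part of this variance, in the sense
of the decomposition proposed by Luo \cite{Luo}, with ${\cal F}_\rho/4$ as the
quantum part.

\subsection{A lower bound and a construction}

The eigenvalues of $H$ generate a subgroup $\Gamma$ of $\mathbb R$, which is
isomorphic to $\mathbb Z^r$. Let $\bm\omega=(\omega_1,\dots,\omega_r)$ be a basis of
$\Gamma$. By choosing a point in each coset of $\Gamma$, we fix a map
$\bm n:\mathbb R\to\mathbb Z^r$ such that $\bm n(0)=0$ and
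$\bm n(e+\bm\omega\cdot\bm j)=\bm n(e)+\bm j$ for $\bm j\in\mathbb Z^r$. We use two
kinds of conserved charges, with $s$ components:
\begin{align}
\text{scalar: } s=1,\ \bm N=H,\ \bm M=H_E;\qquad
\text{lattice: } s=r,\ \bm N=\bm n(H),\ \bm M=\bm n(H_E).
\end{align}
In both cases $\bm N+\bm M$ is a function of $H+H_E$. Let $\bm m$ be the random
value of $\bm M$ in the state $\rho_E$. Then \eqref{cons} gives
\begin{align}
T^\dagger u(\bm N'+\bm M)T=\E\,u(\bm N+\bm m) \label{consv}
\end{align}
for every bounded $u$. Under (I) and (II) we define the real symmetric matrix
\begin{align}
C_{ab}:=\sum_{i,j}\theta_{ij}(\bar\Omega_a)_{ij}(\bar\Omega_b)_{ji},\qquad
\Omega_a:=N_a-N_a' . \label{C}
\end{align}
We have $C=c$ for the scalar charge and $\bm\omega^TC\bm\omega=c$ for the lattice
charge.

\begin{lemma}\label{L1}
Consider (I) or (II) and either charge. Let $\ell\ge1$. Let
$g:\mathbb R^s\to\mathbb R^s$ be a $C^2$ map whose derivatives of order
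$\alpha=0,1,2$ are bounded by $K_0\ell^{-1-\alpha}$. Then every allowed engine
satisfies
\begin{align}
\Big(1+\frac K\ell\Big)\epsilon\ \ge\
\sum_{a,b}C_{ab}\,\E\big[\partial_ag_b(\bm m)-g_a(\bm m)g_b(\bm m)\big]
-\frac K{\ell^3}. \label{key}
\end{align}
The constant $K$ depends only on $K_0$, $\rho$ and $\bm N$. In particular, it
depends neither on the engine nor on $V$.
\end{lemma}

\begin{lemma}\label{L2}
Consider (I) or (II) and the lattice charge. Let $f\in C_c^\infty(\mathbb R^r)$ be
real with $\int f^2=1$. For all large $L$, there is an allowed engine with a pure
storage state and $\mu(\bm\omega\cdot\bm m)\propto f(\bm m/L)^2$,
$\bm m\in\mathbb Z^r$, such that
\begin{align}
\lim_{L\to\infty}L^2\epsilon=\int\nabla f^TC\,\nabla f .
\end{align}
The storage has dimension $O(L^r)$, and its levels lie within $\|H\|$ of the support
of $\mu$. Under (II), the engine is the shift-invariant model. It then does not
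depend on $\rho$, and the convergence is uniform over all states $\rho$.
\end{lemma}

These lemmas are proved in Appendices \ref{aB} and \ref{aC}. Combining a
conservation law with the Schwarz inequality is the method of
Refs.~\cite{Ozawa,TSS}, where it bounds the fluctuation of the energy. In Lemma
\ref{L1} it is applied to nonlinear functions of the energy, which makes the bound
sensitive to the whole shape of $\mu$.

\subsection{Sharp trade-off relation}

For a probability measure $\mu$ on $\mathbb R$, we use Huber's definition of the
Fisher information, in the form
\begin{align}
J(\mu):=4\sup_{\gamma\in C_c^\infty(\mathbb R)}\int(\gamma'-\gamma^2)\,d\mu .
\end{align}
It is finite if and only if $\mu$ has a density $f^2$ with $f\ge0$ in the Sobolev
space $H^1(\mathbb R)$, and then $J(\mu)=4\int f'^2$ \cite[Sec.~4.4]{Huber}.

\begin{theorem}\label{T2}
Consider any of the criteria (I), (II), (III).

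(i) Take allowed engines indexed by a sequence $L\to\infty$. Suppose that, for some
offsets $e_L$, the law of $(e-e_L)/L$ converges weakly to a probability measure
$\mu_\infty$. Then
\begin{align}
\liminf L^2\epsilon\ge\frac c4\,J(\mu_\infty). \label{sharp}
\end{align}

(ii) For every $\mu_\infty$ with $J(\mu_\infty)<\infty$, there are such engines,
with finite-dimensional storages, for which $L^2\epsilon\to cJ(\mu_\infty)/4$.
\end{theorem}

\begin{proof}
(i) Under (I) and (II), apply Lemma \ref{L1} to the scalar charge with $\ell=L$ and
$g(e)=L^{-1}\gamma((e-e_L)/L)$. Multiplying by $L^2$ gives
$\liminf L^2\epsilon\ge c\int(\gamma'-\gamma^2)d\mu_\infty$. Now take the supremum
over $\gamma$.

Under (III), the bound for (I) holds for every $\rho>0$. Let $\rho$ commute with
$\Omega$ and tend to the equal mixture of two eigenvectors with the extreme
eigenvalues. The constant of (I) then tends to $\Delta^2/4$.

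(ii) Suppose first that $\mu_\infty$ has density $f_1^2$ with
$f_1\in C_c^\infty(\mathbb R)$ real. For $R\ge1$, put
\begin{align}
f(\bm x):=|\omega_1|^{1/2}f_1(\bm\omega\cdot\bm x)\prod_{a=2}^rR^{-1/2}f_1(x_a/R).
\label{prod}
\end{align}
Under the density $f^2$, the variable $\bm\omega\cdot\bm x$ has density $f_1^2$. So,
for the engines of Lemma \ref{L2}, the law of $e/L$ converges to $\mu_\infty$ and is
supported in the support of $f_1$. Moreover,
\begin{align}
\int\nabla f^TC\,\nabla f=\bm\omega^TC\bm\omega\int f_1'^2+O(1/R).
\end{align}
Under (III) we use the engines of (II). The estimates are then uniform in $\rho$,
and $\bm\omega^TC\bm\omega=\Var_\rho(\Omega)\le\Delta^2/4$. Letting $R\to\infty$
slowly gives $\limsup L^2\epsilon\le c\int f_1'^2$.

The general case follows from the density of $C_c^\infty$ in $H^1$ and a diagonal
argument. Part (i) turns the upper limit into a limit.
\end{proof}

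Part (i) assumes no smoothness or purity of the storage state. We can therefore
optimize over the storage without any ansatz.

\begin{corollary}\label{C1}
Under any of (I), (II), (III), let $\epsilon^*(L)$ be the infimum of $\epsilon$
subject to one of the following constraints. Then $L^2\epsilon^*(L)\to\kappa c$.
\begin{description}
\item[(a)] The standard deviation of the error is at most $L$. Here $\kappa=1/4$.
\item[(b)] The error lies in an interval of length $L$. Here $\kappa=\pi^2$. The
same holds if the whole spectrum of $H_E$ must lie in such an interval.
\item[(c)] $H_E\ge0$ and $\Tr\rho_EH_E\le L$. Here $\kappa=\frac4{27}|a_1|^3$, where
$a_1=-2.338\ldots$ is the first zero of the Airy function.
\end{description}
\end{corollary}

\begin{proof}
Let $e_L$ be the mean in (a), the left end of the interval in (b), and $0$ in (c).
The laws of $(e-e_L)/L$ are tight, and every limit point obeys the same constraint
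with $L=1$. By Theorem \ref{T2}(i), it suffices to bound $\int f'^2$ for normalized
$f\in H^1$ under that constraint.

In (a), the minimum is $1/4$ by the uncertainty relation, and a Gaussian attains it.
In (b), it is $\pi^2$ by Wirtinger's inequality, and a sine attains it. In (c), $f$
vanishes on $(-\infty,0]$. The ground-state energy of $-d^2/dx^2+yx$ with this
boundary condition is $|a_1|y^{2/3}$. Hence $\int f'^2\ge|a_1|y^{2/3}-y$ for all
$y>0$. The choice $y^{1/3}=2|a_1|/3$ gives $\kappa$, and
$f(x)\propto\mathrm{Ai}(y^{1/3}x+a_1)$ attains it.

Conversely, after a small rescaling, each minimizer is approximated in $H^1$ by
functions $f_1\in C_c^\infty$ that satisfy the constraint strictly. We take them
supported in $(0,1)$ for (b), and in $(0,\infty)$ for (c). For large $L$, the engines
built from \eqref{prod} then obey the constraint. This includes the conditions on the
spectrum, because all levels lie within $\|H\|$ of the support of $\mu$.
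\end{proof}

\subsection{Trade-off with the entropy exchange}

We now return to the measure of decoherence used in \eqref{HT}. Since $S_e$ vanishes
for every unitary evolution, we must require that the engine approach the target.

\begin{corollary}\label{C2}
Consider (I) or (II) and one of the constraints (a), (b), (c). Every sequence of
allowed engines with $L\to\infty$ and $\epsilon\to0$ satisfies
\begin{align}
\liminf\frac{L^2}{\log L}\,S_e\ge2\kappa c,
\end{align}
and some such sequence attains this value as a limit.
\end{corollary}

\begin{proof}
Let $h_2$ be the binary entropy. Attainability follows from Corollary \ref{C1} and
the quantum Fano inequality $S_e\le h_2(\epsilon)+\epsilon\log(d^2-1)$
\cite{Schumacher}.

For the lower bound, let $1-\delta$ be the largest eigenvalue of
$\Lambda(|\Phi\rangle\langle\Phi|)$. Then $\delta\le\epsilon$ and
$S_e\ge h_2(\delta)\ge-\delta\log\delta$. Choose Kraus operators $G_0,G_1,\dots$ of
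$\Lambda$ such that the $G_k|\Phi\rangle$ are orthogonal eigenvectors, with
$\|G_0|\Phi\rangle\|^2=1-\delta$. The operator $D:=1-G_0^\dagger G_0\ge0$ satisfies
$\Tr\rho D=\delta$, so $\|D\|\le\delta/\min_ip_i$.

Write $G_0=V_L\sqrt{1-D}$ with $V_L$ unitary. The fidelity of $\Lambda$ with the
target $V_L$ is at least $\Tr\rho\sqrt{1-D}=1-\delta/2-O(\delta^2)$. So the
infidelity with $V_L$ is at most $\delta+O(\delta^2)$. The infidelities with $V$ and
with $V_L$ both tend to zero, and $\rho>0$. Hence $V_L\to V$ up to phases.

The constant $K$ of Lemma \ref{L1} does not depend on the target, and $c$ is
continuous in the target. Thus the lower bound of Corollary \ref{C1} also holds for
the targets $V_L$. It gives $\liminf L^2\delta\ge\kappa c$, and the claim follows.
\end{proof}

For example, let $r=1$, let $\rho$ commute with $H$, and let $2m+1$ consecutive
levels with spacing $\omega_1$ be available for the initial state, as in
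\cite[Sec.~V\,D]{HT}. The least entropy exchange of unital engines approaching $V$ is
asymptotically
\begin{align}
\frac{\pi^2\Var(Z)}{2\omega_1^2}\,\frac{\log m}{m^2}.
\end{align}
Without the unital condition, $\Var(Z)$ is replaced by
$\Var(Z)-{\cal F}_\rho(\Omega)/4$.

\subsection{When the shift-invariant model is not optimal}

The shift-invariant model is unital, and it attains the optimum under (II) and (III).
Under (I), it is asymptotically optimal if and only if $[\rho,\Omega]=0$. Otherwise,
it is better to let the unitary $X_t$ depend slightly on the total energy $t$.

The gain can be arbitrarily large. Take a qubit with $H=\omega|1\rangle\langle1|$ in
the Gibbs state at inverse temperature $\beta$. Put $\tau:=|\langle1|V|0\rangle|^2$ and
$\zeta:=\cosh^{-2}(\beta\omega/2)$. Then $\Omega_{11}=-\Omega_{00}=\omega\tau$ and
$|\Omega_{01}|^2=\omega^2\tau(1-\tau)$, which gives
\begin{align}
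c_{\rm I}=\omega^2\tau\zeta,\qquad
c_{\rm II}=\omega^2\tau(1-\tau+\tau\zeta),\qquad
c_{\rm III}=\omega^2\tau .
\end{align}
For $0<\tau<1$, the ratio $c_{\rm I}/c_{\rm II}$ vanishes exponentially at low
temperature. At the same small infidelity, the optimal engine reads the work with an
error that is smaller by the factor $\sqrt{c_{\rm I}/c_{\rm II}}$.

\section{Trade-off with the entropy of the error}\label{s5}

Corollary \ref{C1} measures the error in units of energy. In the spirit of \eqref{HT},
we now measure it by its Shannon entropy $S(\mu)$. The answer depends on the arithmetic
of the spectrum.

\begin{definition}[Nondegenerate target]
Let ${\cal Z}:=\{h-k:P_kVP_h\ne0\}$ be the set of possible values of work. We call $V$
nondegenerate when the differences of elements of ${\cal Z}$ generate $\Gamma$.
\end{definition}

This holds whenever no block $P_kVP_h$ vanishes, and hence for almost every $V$.

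\begin{theorem}\label{T3}
Let $V$ be nondegenerate, and consider (I) or (II). Let $C$ be the matrix \eqref{C} for
the lattice charge. Let $S^*(\epsilon)$ be the infimum of $S(\mu)$ over the allowed
engines with infidelity at most $\epsilon$. Then $C>0$ and, as $\epsilon\to0$,
\begin{align}
S^*(\epsilon)=\frac r2\log\frac{\pi\mathrm{e}\,r}{2\epsilon}+\frac12\log\det C+o(1).
\label{ent}
\end{align}
\end{theorem}

The proof is in Appendix \ref{aD}. The determinant does not depend on the basis of
$\Gamma$. Thus each halving of the infidelity adds $r/2$ bits of noise to the reading.
For a generic spectrum, $r=d-1$.

\begin{corollary}\label{C3}
Let $V$ be nondegenerate. Under (III), the least entropy of the error is
$\frac r2\log\frac1\epsilon+O(1)$. Under each of the three criteria, the least dimension
of the storage is $\Theta(\epsilon^{-r/2})$.
\end{corollary}

\begin{proof}
The worst-case infidelity is at least the infidelity for $\rho=1/d$, and $S(\mu)$ is at
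most the logarithm of the dimension. So the lower bounds follow from \eqref{ent}. The
shift-invariant engines of Lemma \ref{L2} have dimension $O(L^r)$ and worst-case
infidelity $O(L^{-2})$.
\end{proof}

\section{Remark: relation to other results}\label{s6}

\emph{Energy fluctuation.} Case (III)(a) of Corollary \ref{C1} is not new. Tajima,
Shiraishi and Saito \cite{TSS} proved it, with the quantum Fisher information of the
storage in place of four times its variance. Their bound for a fixed input contains a
factor $1/5$ and the errors on additional test states, and has no matching construction.
Lower bounds for more general processes are given in \cite{TS,TTK}. To our knowledge,
the sharp constants under (I) and (II) for a general input $\rho$ are new.

\emph{Mean energy and capacity.} For the worst-case infidelity, Chiribella, Yang and
Renner \cite{CYR} showed that the required mean energy lies, at leading order, between
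$\Delta^2/(32\|H\|\sqrt\epsilon)$ and $\pi\Delta/(4\sqrt\epsilon)$. Their upper bound
assumes equally spaced levels. Cases (III)(c) and (III)(b) give, for every $H$ and $V$,
\begin{align}
\Tr\rho_EH_E\simeq\Big(\frac{|a_1|}3\Big)^{3/2}\frac\Delta{\sqrt\epsilon}
\approx0.688\,\frac\Delta{\sqrt\epsilon},\qquad
\text{capacity}\simeq\frac\pi2\,\frac\Delta{\sqrt\epsilon}.
\end{align}
So their construction is optimal in capacity but not in mean energy.

The sine and Airy profiles are known from phase estimation \cite{BDM,BHZW}. Castellano
\emph{et al.} \cite{CasA} identified $\int f'^2$ as the relevant functional for the Choi
infidelity ($\rho=1/d$) of a qubit driven by a resonant oscillator. They derived these
profiles, using a smooth ansatz for the energy-constrained problem, and also discussed
equally spaced levels. Theorem \ref{T2} covers every spectrum and every storage, and it
shows how the constant depends on the input.

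\emph{Entropy.} Ref.~\cite{CasB} bounds the entropic coherence of the storage from below
by a multiple of $\log(1/\epsilon)$. It names as open problems a tighter prefactor beyond
qubits and a construction beyond equally spaced levels. For pure storage states, the
entropic coherence equals $S(\mu)$, so Corollary \ref{C3} settles both for nondegenerate
targets. Our bound on the dimension holds for mixed states too. We do not claim a lower
bound on the entropic coherence of mixed states.

\emph{Scope.} Our reading is the energy of the storage, as in the fully quantum model of
\cite{HT}, whereas \eqref{HT} covers any measurement on $E$. Ref.~\cite{HT} also
restricts attention to engines that reproduce the transition probabilities of $V$
exactly. Our lower bounds do not need this restriction. The shift-invariant engines that
attain (II) and (III) satisfy it, while those that attain (I) satisfy it in general only
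in the limit.

\section{Conclusion}

We have determined how much coherence an energy-conserving engine can keep for a given
error in the reading of work. The optimum is given exactly by \eqref{exact}. For nearly
unitary engines, it reduces to the Fisher information of the error times the classical
part of the work variance. The quantum part contributes when the engine is required to be
unital.

Theorem \ref{T1} holds for every size, but Theorems \ref{T2} and \ref{T3} keep the
internal system fixed. Evaluating \eqref{exact} when the system and the error grow
together remains open.

\appendix

\section{Organization of Appendix}

Appendix \ref{aB} proves the lower bound of Lemma \ref{L1}. Appendix \ref{aC} constructs
the engines of Lemma \ref{L2}. Appendix \ref{aD} combines them to prove Theorem \ref{T3}.
Norms of functions are supremum norms unless stated otherwise.

\section{Proof of Lemma \ref{L1}}\label{aB}

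All constants in $O(\cdot)$ depend only on $K_0$, $\rho$ and $\bm N$. We write
$\langle u\rangle:=\langle\phi|u(\bm M)|\phi\rangle$ and
$\varrho:=\ell^{-3}+\epsilon/\ell$. By \eqref{basic}, $\|B\|^2\le\epsilon/\min_ip_i$.

\emph{Step 1: comparison of the initial and final storage.} Let $u$ be bounded with
bounded gradient. Dropping $\bm N'$ and $\bm N$ in \eqref{consv} gives
$T^\dagger u(\bm M)T=\E u(\bm m)+O(\|\nabla u\|)$. By \eqref{basic},
$\Tr\rho\,T^\dagger u(\bm M)T=\langle u\rangle+\Tr\rho B^\dagger u(\bm M)B$. Hence
$\langle u\rangle=\E u+O(\|\nabla u\|+\epsilon\|u\|)$. In particular,
\begin{align}
\langle\partial_ag_b\rangle=\E\,\partial_ag_b+O(\varrho),\qquad
\langle g_ag_b\rangle=\E\,g_ag_b+O(\varrho). \label{B1}
\end{align}

\emph{Step 2: expansion of the conservation law.} Apply Taylor's theorem to both sides of
\eqref{consv} with $u=g_b$:
\begin{align}
T^\dagger g_b(\bm M)T+\sum_aT^\dagger\big(N_a'\otimes\partial_ag_b(\bm M)\big)T
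=\E g_b+\sum_aN_a\,\E\,\partial_ag_b+O(\ell^{-3}).
\end{align}
Put $D_b:=(1\otimes\langle\phi|g_b(\bm M))B$, which is an operator on $I$. Inserting
$T=1\otimes|\phi\rangle+B$ gives
\begin{align}
T^\dagger g_b(\bm M)T&=\langle g_b\rangle+D_b+D_b^\dagger+O(\epsilon/\ell),\\
T^\dagger\big(N_a'\otimes\partial_ag_b(\bm M)\big)T
&=N_a'\langle\partial_ag_b\rangle+O(\sqrt\epsilon\,\ell^{-2}).
\end{align}
Since $2\sqrt\epsilon\,\ell^{-2}\le\varrho$, \eqref{B1} yields
\begin{align}
D_b+D_b^\dagger=\sum_a\Omega_a\,\E\,\partial_ag_b
+\big(\E g_b-\langle g_b\rangle\big)1+O(\varrho). \label{B2}
\end{align}

\emph{Step 3: removal of the scalar term.} The operator
$Y_b:=\sum_{i,j}\theta_{ij}(\bar\Omega_b)_{ij}|i\rangle\langle j|$ is Hermitian. It is
traceless because $\theta_{ii}=p_i$, and $\Tr Y_b\Omega_a=C_{ab}$. Define the following
vectors of $E$:
\begin{align}
|\beta_{ij}\rangle:=\langle i|B|j\rangle,\qquad
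|\eta_{ij}\rangle:=\sum_b(\bar\Omega_b)_{ij}\,g_b(\bm M)|\phi\rangle .
\end{align}
Multiply \eqref{B2} by $Y_b$, take the trace, and sum over $b$. This gives
\begin{align}
\sum_{a,b}C_{ab}\,\E\,\partial_ag_b
=2\,\mathrm{Re}\sum_{i,j}\theta_{ij}\langle\eta_{ij}|\beta_{ij}\rangle+O(\varrho).
\label{B3}
\end{align}
Since $g$ is real, $\|\eta_{ij}\|=\|\eta_{ji}\|$. Also,
\begin{align}
\sum_{i,j}\theta_{ij}\|\eta_{ij}\|^2=\sum_{a,b}C_{ab}\langle g_ag_b\rangle,\qquad
\sum_{i,j}p_j\|\beta_{ij}\|^2=\epsilon . \label{B4}
\end{align}

\emph{Step 4: the Schwarz inequality.} Under (I) we use
\begin{align}
2\theta_{ij}|\langle\eta_{ij}|\beta_{ij}\rangle|
\le p_j\|\beta_{ij}\|^2+\frac{\theta_{ij}^2}{p_j}\|\eta_{ij}\|^2 .
\end{align}
In the sum over $i,j$, symmetry lets us replace $1/p_j$ by
$(1/p_i+1/p_j)/2=1/\theta_{ij}$.

Under (II), the vectors $|t_{ij}\rangle:=\langle i|T|j\rangle$ satisfy
$\sum_j\|t_{ij}\|^2=\langle i|V^\dagger\Lambda(1)V|i\rangle=1$. Therefore
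\begin{align}
\sum_{i,j}p_i\|\beta_{ij}\|^2=\sum_{i,j}p_i\|t_{ij}-\delta_{ij}\phi\|^2
=1-\|\phi\|^2=\epsilon .
\end{align}
Together with \eqref{B4}, this gives $\sum_{i,j}\theta_{ij}\|\beta_{ij}\|^2=\epsilon$. We
then use $2|\langle\eta_{ij}|\beta_{ij}\rangle|\le\|\beta_{ij}\|^2+\|\eta_{ij}\|^2$.

In both cases, the right-hand side of \eqref{B3} is at most
$\epsilon+\sum_{a,b}C_{ab}\langle g_ag_b\rangle+O(\varrho)$. With \eqref{B1}, this is
\eqref{key}. \qed

\section{Proof of Lemma \ref{L2}}\label{aC}

Take the storage $\ell^2(\mathbb Z^r)$ with
$H_E|\bm m\rangle=\bm\omega\cdot\bm m\,|\bm m\rangle$. Let its amplitudes be
$\psi(\bm m)=\alpha_Lf(\bm m/L)$, where $L^r\alpha_L^2\to1$. The sectors of total energy
are labeled by $\bm t\in\mathbb Z^r$. For real $\gamma_a\in C_c^\infty(\mathbb R^r)$, use
\eqref{Ublock} with
\begin{align}
X_{\bm t}:=V\exp\Big(-\frac1L\sum_a\gamma_a(\bm t/L)A_a\Big),\qquad
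(A_a)_{ij}:=\frac{p_i-p_j}{p_i+p_j}(\bar\Omega_a)_{ij}.
\end{align}
Each $A_a$ is anti-Hermitian, so $X_{\bm t}$ is unitary. Also $\Tr\rho A_a=0$.

Only $O(L^r)$ sectors meet the initial state. We keep the storage levels that occur in
these sectors and let $U$ be the identity on all other sectors. This does not change
$\Lambda$, and it proves the claims on the storage.

The components $T_{\bm m}:=\langle\bm m|T$ are
\begin{align}
T_{\bm m}=V^\dagger\sum_{h,k}P_kX_{\bm m+\bm n(k)}P_h\;
\psi\big(\bm m+\bm n(k)-\bm n(h)\big). \label{Tm}
\end{align}
Only $O(L^r)$ of them are nonzero. Taylor's theorem at $\bm x=\bm m/L$ gives, uniformly
in $\bm m$,
\begin{align}
T_{\bm m}=\alpha_L\Big[f-\frac1L\sum_a\big(\partial_af\,\Omega_a+f\gamma_aA_a\big)
+O(L^{-2})\Big].
\end{align}
Write $\|X\|_\rho^2:=\Tr\rho X^\dagger X=\sum_{i,j}p_j|X_{ij}|^2$. By \eqref{basic},
$\epsilon=\sum_{\bm m}\|T_{\bm m}-\Tr\rho T_{\bm m}\|_\rho^2$. This is a Riemann sum, so
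\begin{align}
L^2\epsilon\to\int\Big\|\sum_a\big(\partial_af\,\bar\Omega_a+f\gamma_aA_a\big)
\Big\|_\rho^2\,d\bm x . \label{Riem}
\end{align}

Under (II) we take $\gamma_a=0$. The engine is then the shift-invariant model, and all
estimates are uniform in $\rho$. For Hermitian $X$ we have
$\|X\|_\rho^2=\sum_{i,j}\frac12(p_i+p_j)|X_{ij}|^2$, so the limit is
$\int\nabla f^TC\nabla f$. By \eqref{Tm},
\begin{align}
\Lambda(1)=\sum_{h,k,k'}P_kVP_hV^\dagger P_{k'}
\sum_{\bm m}\psi(\bm m+\bm n(k))\,\psi(\bm m+\bm n(k')).
\end{align}
The last sum does not depend on $h$ and equals $1$ for $k=k'$. Hence the engine is unital.

Under (I) we take $\gamma_a=f\partial_af/(f^2+\delta)$ with $\delta>0$. The derivative
$\partial_af$ vanishes almost everywhere on $\{f=0\}$. So $f\gamma_a\to\partial_af$ in
$L^2$ as $\delta\to0$, by dominated convergence. Now
\begin{align}
(\bar\Omega_a+A_a)_{ij}=\frac{2p_i}{p_i+p_j}(\bar\Omega_a)_{ij},\qquad
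\frac12\,\frac{4p_i^2p_j+4p_j^2p_i}{(p_i+p_j)^2}=\frac{2p_ip_j}{p_i+p_j}.
\end{align}
Thus the limit in \eqref{Riem} tends to $\int\nabla f^TC\nabla f$ as $\delta\to0$. Letting
$\delta\to0$ slowly with $L$ completes the proof. \qed

\section{Proof of Theorem \ref{T3}}\label{aD}

\emph{Positivity.} Suppose $\bm x^TC\bm x=0$. Then $\sum_ax_a\Omega_a$ is a traceless
multiple of the identity, so it vanishes. Hence $V$ commutes with $\bm x\cdot\bm N$, and
$\bm x\cdot\bm n(z)=0$ for all $z\in{\cal Z}$. By nondegeneracy, $\bm x=0$.

\emph{Attainability.} Fix $\delta>0$. Cut off smoothly the square root of the Gaussian
density with covariance $C$. This gives a normalized $f\in C_c^\infty$ with
\begin{align}
\int\nabla f^TC\nabla f<\frac r4(1+\delta),\qquad
-\int f^2\log f^2<\frac12\log\det(2\pi\mathrm{e}\,C)+\delta .
\end{align}
Take $L^2=r(1+\delta)/(4\epsilon)$ in Lemma \ref{L2}. For small $\epsilon$, the infidelity
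is at most $\epsilon$. A Riemann sum gives $S(\mu)=r\log L-\int f^2\log f^2+o(1)$. Since
$\delta$ is arbitrary, the inequality $\le$ in \eqref{ent} follows.

\emph{Lower bound.} Take an allowed engine with infidelity at most $\epsilon$ and
$S(\mu)<\infty$. Below, $K$ denotes constants that do not depend on the engine. Let
$\lambda$ be the law of $\bm m=\bm n(e)$, so that $S(\lambda)\le S(\mu)$. Let
$\lambda_{\bm j}$ be the law of $\bm m+\bm j$.

\emph{Step 1: $\lambda$ is almost shift invariant.} For $|u|\le1$, \eqref{consv} and
$\|B\|=O(\sqrt\epsilon)$ give
\begin{align}
\sum_kP_k'\,\big\langle u(\cdot+\bm n(k))\big\rangle
=\sum_hP_h\,\E\,u(\bm m+\bm n(h))+O(\sqrt\epsilon).
\end{align}
Let $z=h-k$ with $P_kVP_h\ne0$, which means $P_k'P_h\ne0$. Multiply by $P_k'$ from the left
and by $P_h$ from the right, and translate $u$. We obtain
$\langle u\rangle=\E\,u(\bm m+\bm n(z))+O(\sqrt\epsilon)$.

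The left-hand side does not depend on $z$. Hence
$\|\lambda_{\bm n(z)}-\lambda_{\bm n(z')}\|_1=O(\sqrt\epsilon)$ for $z,z'\in{\cal Z}$. By
nondegeneracy, each unit vector of $\mathbb Z^r$ is a fixed integer combination of the
vectors $\bm n(z)-\bm n(z')$. The triangle inequality gives
\begin{align}
\|\lambda_{\bm j}-\lambda_{\bm j'}\|_1\le K\sqrt\epsilon\,|\bm j-\bm j'| . \label{D1}
\end{align}

\emph{Step 2: the smoothed law has small Fisher information.} Put $\ell:=\epsilon^{-2/5}$.
Let $\bm\xi$ be independent of $\bm m$, with density
$\prod_a[\pi\ell\cosh(x_a/\ell)]^{-1}$. Let $q$ be the density of $\bm m+\bm\xi$.

Every derivative of $1/\cosh$ is bounded by a constant times $1/\cosh$. So the derivatives
of $q$ of order $\alpha\le3$ are bounded by $K\ell^{-\alpha}q$. Therefore
$g:=-\nabla q/(2q)$ and its translates satisfy the assumption of Lemma \ref{L1}, with $K_0$
depending only on $r$. Apply the lemma to $g(\cdot+\bm\xi)$, average over $\bm\xi$, and
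integrate by parts. This gives
\begin{align}
{\cal J}:=\int\frac{\nabla q^TC\,\nabla q}{q}\le4\epsilon\,(1+K\epsilon^{1/5}).
\end{align}

Stam's inequality \cite{Stam,DCT} states that a density $q$ on $\mathbb R^r$ has
differential entropy $s(q)\ge\frac r2\log\big(2\pi\mathrm{e}\,r/\int|\nabla q|^2/q\big)$.
Applied to $C^{-1/2}(\bm m+\bm\xi)$, it yields
\begin{align}
s(q)\ge\frac r2\log\frac{2\pi\mathrm{e}\,r}{\cal J}+\frac12\log\det C
\ge\frac r2\log\frac{\pi\mathrm{e}\,r}{2\epsilon}+\frac12\log\det C-K\epsilon^{1/5}.
\label{D2}
\end{align}

\emph{Step 3: smoothing adds little entropy.} Let $w$ be the law of the componentwise integer
part of $\bm\xi$, and put $\bar\lambda:=\sum_{\bm j}w(\bm j)\lambda_{\bm j}$. This is the law
of the integer part of $\bm m+\bm\xi$. Jensen's inequality on each unit cube gives
\begin{align}
s(q)\le S(\bar\lambda)=S(\lambda)+\sum_{\bm j}w(\bm j)\,D(\lambda_{\bm j}\|\bar\lambda).
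\label{D3}
\end{align}
We have $\lambda_{\bm j}\le\bar\lambda/w(\bm j)$, and
$x\log(x/y)\le(x-y)_+(1+\log(x/y))$ for $x,y>0$. Hence
\begin{align}
D(\lambda_{\bm j}\|\bar\lambda)\le\big(1-\log w(\bm j)\big)\,
\|\lambda_{\bm j}-\bar\lambda\|_1 .
\end{align}
For small $\epsilon$, the first factor is at most $K(\log\ell+|\bm j|/\ell)$. By \eqref{D1},
the second is at most $K\sqrt\epsilon\,(|\bm j|+\ell)$. The second moment of $w$ is
$O(\ell^2)$. So the sum in \eqref{D3} is
\begin{align}
O(\sqrt\epsilon\,\ell\log\ell)=O\big(\epsilon^{1/10}\log(1/\epsilon)\big).
\end{align}
Combining \eqref{D2} and \eqref{D3} gives the inequality $\ge$ in \eqref{ent}. \qed

\end{document}
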